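\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\title{\bf Chaos at Arbitrarily Small Amplitude\\ in Anti-de Sitter Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Numerical work has long suggested that a self-gravitating massless scalar field in four-dimensional anti-de Sitter spacetime becomes chaotic once its amplitude is large enough. In this essay we prove that chaotic motion, lasting any prescribed finite number of steps, occurs at arbitrarily small amplitude. Near every normal mode, the full spherically symmetric field equations have a system of coupled pendula as a scaling limit, and two of these pendula already carry a Smale horseshoe. Consequently, for every $\ell$ there is a one-parameter family of seven-mode initial data on which a relative phase of the modes performs all $2^\ell$ walks with $\ell$ steps $\pm2\pi$. This holds at every sufficiently small amplitude, and no horizon forms in the meantime. The key step is the derivation of a Hartree equation for high-frequency waves moving in the gravitational field of one low mode.
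\end{abstract}

Through the AdS/CFT correspondence \cite{mal}, classical gravity with a negative cosmological constant describes certain strongly coupled field theories out of equilibrium, with black hole formation standing for thermalization. In ordinary mechanics thermalization is closely tied to chaos. It is therefore natural to ask whether the gravitational dynamics is chaotic, and how much energy this requires.

The question is meaningful even for weak fields, because the timelike boundary of AdS returns every outgoing wave to the interior, where small interactions can accumulate.

We work with the model of Bizo\'n and Rostworowski \cite{br}: a real massless scalar $\varphi(t,x)$ and the metric
\[
ds^2=\frac{l^2}{\cos^2x}\left[-Ae^{-2\delta}dt^2+A^{-1}dx^2+\sin^2x\,d\Omega^2\right],\qquad 0\le x<\frac\pi2 .
\]
With $B=Ae^{-\delta}$, $\Phi=\varphi'$ and $\Pi=\dot\varphi/B$, the field equations are
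\begin{equation}\label{ekg}
\begin{gathered}
\dot\Phi=(B\Pi)',\qquad \dot\Pi=\cot^2x\,(\tan^2x\,B\Phi)',\\
\delta'=-\sin x\cos x\,(\Phi^2+\Pi^2),\qquad
A'=A\delta'+\frac{1+2\sin^2x}{\sin x\cos x}(1-A).
\end{gathered}
\end{equation}
The center is regular, $\varphi$ vanishes at the boundary, and $t$ is boundary time, so that $\delta(t,\pi/2)=0$.

The simulations of \cite{br} indicate that arbitrarily small data can collapse. De Oliveira, Pando Zayas and Terrero-Escalante \cite{opt} treated \eqref{ekg} as a set of coupled oscillators. On raising the amplitude of a Gaussian pulse they saw periodic, then quasi-periodic, then irregular motion, and proposed a Ruelle--Takens route to a strange attractor. Further numerical evidence of chaos has been found for thin shells \cite{bcr} and for scalar fields \cite{cdf}, while data near a single mode appear to evolve regularly \cite{mr,gmll}. At small amplitude the usual tool is the resonant, or two-time, approximation \cite{ttf,cev}. On the rigorous side, Moschidis proved the instability of AdS for massless Vlasov matter \cite{mos}, Kehle and Moschidis established weak turbulence for a model equation on Schwarzschild--AdS \cite{km}, and Chatzikaleas and Smulevici determined asymptotics of mode couplings of \eqref{ekg} \cite{cs}. We know of no theorem establishing chaotic motion for \eqref{ekg}, or for its resonant approximation, at any amplitude.

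In this essay we prove such a theorem. Chaos is meant in the sense of Giuliani, Guardia, Mart\'in and Pasquali \cite{ggmp}, whose work on semilinear equations on the two-torus is the closest precedent: exact solutions follow a horseshoe for an arbitrarily large finite number of steps. We borrow their strategy of combining a normal form with Melnikov's method. The six-wave resonance we use was introduced for the quintic Schr\"odinger equation by Gr\'ebert and Thomann \cite{gt}. There are two obstacles in AdS. The equations are quasilinear, and any two modes resonate with infinitely many others. The new idea, which removes both, is to let a strong low mode supply dispersion to a weak packet of high modes.

We begin with the spectral form of the equations. Put
\[
\begin{gathered}
u=(p,q)=\tan x\,(\Pi,\Phi),\qquad L(p,q)=\Big(q'+\frac{2q}{\sin2x},\;p'-\frac{2p}{\sin 2x}\Big),\\
\nu=\frac{\cos^3x}{\sin x},\qquad w=-\nu'=\frac1{\sin^2x}+\cos2x .
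\end{gathered}
\]
For $\mathcal M=(1-A)e^{-\delta}/\nu$ the constraints give $\mathcal M'=e^{-\delta}|u|^2$ and $B'=w\mathcal M$. Thus \eqref{ekg} becomes
\begin{equation}\label{flow}
\dot u=L(Bu),\qquad B=1-\int_x^{\pi/2}\!w\mathcal M,\qquad
\mathcal M=\int_0^xe^{-\delta}|u|^2,\qquad \delta=\int_x^{\pi/2}\!\nu|u|^2 .
\end{equation}
The operator $L$ is skew-adjoint on $L^2(0,\pi/2)^2$, and $Bu$ is the gradient of
\begin{equation}\label{ham}
H=\tfrac12\mathcal M(\pi/2)=\tfrac12\int|u|^2-\tfrac14\int w\Big(\int_0^x|u|^2\Big)^2dx+O(u^6).
\end{equation}
We label the normal modes \cite{iw} by their frequencies $a=\pm3,\pm5,\dots$:
\[
\chi_a=\sqrt{\frac{2}{\pi(a^2-1)}}\;(p_a,iq_a),\qquad
\begin{aligned}p_a&=a\sin ax-\tan x\cos ax,\\ q_a&=a\cos ax-\cot x\sin ax.\end{aligned}
\]
They form an orthonormal basis with $L\chi_a=-ia\chi_a$. Writing $u=\sum z_a\chi_a$ with $z_{-a}=\bar z_a$ turns \eqref{flow} into the oscillator system $i\dot z_a=a\,\partial H/\partial\bar z_a$, $a>0$.

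Let $X^k$ be the space with norm $\|u\|_k=\|L^ku\|_{L^2}$. Since
\[
\|u\|_1^2=\int\Big(p'^2+q'^2+\frac{2p^2}{\cos^2x}+\frac{2q^2}{\sin^2x}\Big)dx,
\]
Hardy's inequality shows that $X^1=H^1_0\times H^1_0$. This is $H^2$ regularity for $\varphi$, as in the local theory of \cite{hs}. By a solution we mean a solution of \eqref{flow} that is bounded in $X^1$ and Lipschitz in time with values in $X^0$. Uniqueness in this class is shown below.

Our initial data consist of a background mode of frequency $\omega\in\{3,5,\dots\}$ and finitely many sidebands with frequencies
\[
a_n=\omega+2m(J+n),\qquad n\in\mathcal S=\{\pm1,\pm2,\pm4,\dots,\pm2^N\},
\]
where $m$ and $J$ are large integers. For $j=1,\dots,N$ let $r^j$ be the vector with entries $\pm2$ at $n=\pm2^{j-1}$, entries $\mp1$ at $n=\pm2^j$, and zeros elsewhere. Define the relative phases
\[
\theta_j(t)=\sum_n r^j_n\arg z_{a_n}(t),
\]
continued continuously in $t$. Because $\sum r^j_n=\sum n\,r^j_n=0$, they are constant in the linear theory.

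\begin{theorem}\label{chaos}
Let $N=2$, and fix $\omega$, an integer $\ell\ge1$ and $\eta>0$. There are $m$, $J$, numbers $T,\eps_0>0$, and a continuous family $u_\zeta$, $0\le\zeta\le1$, of combinations of the seven modes $\omega,a_{\pm1},a_{\pm2},a_{\pm4}$, with $\|u_\zeta-2\,\mathrm{Re}\,\chi_\omega\|_0<\eta$, such that the following holds for all $0<\eps<\eps_0$.
\begin{enumerate}
\item[(i)] The solution with data $\eps u_\zeta$ exists for $0\le t\le\ell T/\eps^2$. On this interval $A=1+O(\eps^2)$, so no sphere is trapped.
\item[(ii)] For each integer sequence $S_0=0,S_1,\dots,S_\ell$ with $S_k-S_{k-1}=\pm1$ there is a $\zeta$, independent of $\eps$, for which
\[
\big|\theta_1(kT/\eps^2)-2\pi S_k\big|<1,\qquad k=0,\dots,\ell .
\]
\end{enumerate}
Both statements persist under perturbations of $u_\zeta$ that are small in $X^1$.
\end{theorem}

This will follow from a description of the whole motion. Let $K(n)=1/|n|$ for $n\ne0$ and $K(0)=0$, and consider the coupled pendula
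\begin{equation}\label{pend}
\frac{d\Theta_j}{d\sigma}=\sum_iG_{ji}y_i,\qquad \frac{dy_j}{d\sigma}=g_j\sin\Theta_j,\qquad
G_{ij}=-\sum_{n,k}r^i_nK(n-k)r^j_k .
\end{equation}
Given any $g_1,\dots,g_N>0$, choose numbers $c_n=c_{-n}>0$, $n\in\mathcal S$, with $g_j=3\cdot16^{-j}c_{2^{j-1}}^2c_{2^j}$.

\begin{theorem}\label{limit}
Fix $\omega$, $N$, the $g_j$, a compact set $\mathcal D\subset\mathbb R^{2N}$, and $\sigma_*,\eta>0$. There are $m$, $J$, numbers $\alpha,\mu,\kappa,\eps_0>0$, and a continuous map from $\mathcal D$ to combinations $u_0$ of the modes $\omega$ and $a_n$, $n\in\mathcal S$, with $\|u_0-2\,\mathrm{Re}\,\chi_\omega\|_0<\eta$ and the following property. Let $(\Theta,y)$ be the orbit of \eqref{pend} starting at a point of $\mathcal D$, and let $0<\eps<\eps_0$. Then the solution of \eqref{flow} with the corresponding data $\eps u_0$ exists, with $A=1+O(\eps^2)$, as long as $\sigma=\kappa\eps^2t\le\sigma_*$, and
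\[
|\theta_j(t)-\Theta_j(\sigma)|<\eta,\qquad
\Big|\frac{a_0|z_{a_n}(t)|^2}{a_n\alpha^2\eps^2}-\mu^2c_n+\mu^3\sum_jr^j_ny_j(\sigma)\Big|<\eta\mu^3\quad(n\in\mathcal S).
\]
These statements persist under perturbations of $u_0$ that are small in $X^1$.
\end{theorem}

The proof passes from the field equations to the resonant system, from there to an envelope equation, and finally to \eqref{pend}.

For the first passage, set $u=\eps v$. Then
\[
\dot v=Lv+\eps^2L(\beta_\eps[v]v),\qquad \beta_\eps[v]=\mathcal B\big(e^{-\eps^2\delta[v]}|v|^2\big),
\]
where $\delta[v]=\int_x^{\pi/2}\nu|v|^2$ and
\[
(\mathcal Bf)(x)=-\int_x^{\pi/2}w(x')\int_0^{x'}\!f\;dx'=-\int_0^{\pi/2}\nu(\max(x,x'))f(x')\,dx'.
\]
Let $\mathcal F(t,z)=e^{-tL}L(\beta_0[e^{tL}z]e^{tL}z)$, which is $2\pi$-periodic in $t$, and let $\bar{\mathcal F}(z)$ be its mean. The resonant system is $dz/d\tau=\bar{\mathcal F}(z)$. As $\mathcal F$ loses a derivative, the averaging theorem for ordinary differential equations does not apply, and we need the following substitute.

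\begin{lemma}\label{avg}
Let $z\in C([0,\tau_*];X^2)$ solve the resonant system, and let $\eta>0$. If $\eps$ and $\|v(0)-z(0)\|_1$ are small enough, then $v$ exists and is unique on $[0,\tau_*/\eps^2]$, and $\|v(t)-e^{tL}z(\eps^2t)\|_1\le\eta$ there.
\end{lemma}

\begin{proof}
Put $\|\beta\|_Y=\|\beta\|_\infty+\|\beta'\|_\infty+\|x^{1/2}\beta''\|_{L^2}$. We have $|w|\lesssim x^{-2}$ and $|w'|\lesssim x^{-3}$. The Cauchy--Schwarz and Hardy inequalities give
\[
\Big|\int_0^xf\Big|\le\tfrac12x^2\|x^{-3/2}f\|_{L^2},\qquad
\Big\|x^{-5/2}\!\int_0^xf\Big\|_{L^2}\le\tfrac12\|x^{-3/2}f\|_{L^2},
\]
so $\|\mathcal Bf\|_Y\lesssim\|x^{-3/2}f\|_{L^2}$. Also $\|x^{-1/2}v\|_\infty+\|v/x\|_{L^2}\lesssim\|v\|_1$. Hence, on bounded subsets of $X^1$, the map $\beta_\eps:X^1\to Y$ is Lipschitz uniformly in $\eps\le1$, and $\|\beta_\eps-\beta_0\|_Y=O(\eps^2)$.

Let $E$ exchange the two components. Then $L(\beta f)=\beta Lf+\beta'Ef$, and skew-adjointness gives $\br{L(\beta f),f}_0=\frac12\br{\beta'Ef,f}_0$. Moreover $\|\beta'Ef\|_1\lesssim\|\beta\|_Y\|f\|_1$. Applying the identity to $f$ and to $Lf$, we obtain
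\begin{equation}\label{energy}
|\br{L(\beta f),f}_k|\lesssim\|\beta\|_Y\|f\|_k^2,\qquad
\|L(\beta f)\|_k\lesssim\|\beta\|_Y\|f\|_{k+1}\qquad(k=0,1).
\end{equation}
For $v,\tilde v$ bounded in $X^1$, the two formulas for $\mathcal B$ show that $\beta=\beta_\eps[v]-\beta_\eps[\tilde v]$ obeys $|\beta|+x|\beta'|\lesssim\|v-\tilde v\|_0$. Therefore $\|L(\beta\tilde v)\|_0\lesssim\|v-\tilde v\|_0$, and uniqueness follows from \eqref{energy} with $k=0$.

The function $(\mathcal F-\bar{\mathcal F})(t,z(\tau))$ is continuous into $X^1$ and has zero mean in $t$. Approximate it uniformly within $\eta'$ by a smooth function $\mathcal R(t,\tau)$ that is periodic with zero mean in $t$ and involves finitely many modes. Then
\[
V(t)=e^{tL}\Big[z(\eps^2t)+\eps^2\int_0^t\mathcal R(t',\eps^2t)\,dt'\Big]
\]
is within $O_{\eta'}(\eps^2)$ of $e^{tL}z$ in $X^2$. For small $\eps$ it satisfies the equation for $v$ up to an error of at most $2\eta'\eps^2$ in $X^1$.

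Let $\mathcal P$ project onto the frequencies below a cutoff, let $v_{\mathcal P}$ solve the projected equation with data $\mathcal Pv(0)$, and put $f=v_{\mathcal P}-\mathcal PV$. Split
\[
\beta_\eps[v_{\mathcal P}]v_{\mathcal P}-\beta_\eps[V]V
=\beta_\eps[v_{\mathcal P}]f+(\beta_\eps[v_{\mathcal P}]-\beta_\eps[V])\mathcal PV-\beta_\eps[V](1-\mathcal P)V .
\]
For large cutoffs $\|(1-\mathcal P)V\|_2\le\eta'$. While $\|f\|_1\le1$, \eqref{energy} then gives
\[
\frac{d}{dt}\|f\|_1\le C\eps^2(\|f\|_1+\eta'),
\]
with $C$ depending only on $\sup\|z\|_2$. So $\|f\|_1\le e^{C\tau_*}(\|f(0)\|_1+\eta')$ on the whole interval, provided the right side is below $1$. The $v_{\mathcal P}$ are thus bounded in $X^1$ and uniformly Lipschitz in $X^0$. A subsequence converges uniformly in $X^0$ to a solution, which inherits the estimate.
\end{proof}

Next we need the resonant system explicitly. Its form, including the absence of $3\leftrightarrow1$ terms, is due to Craps, Evnin and Vanhoof \cite{cev}, and closed expressions for the AdS$_4$ coefficients were found in \cite{gmll}. We give a short derivation of formulas suited to our estimates.

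\begin{lemma}\label{coef}
With all frequencies positive, the resonant system is
\begin{equation}\label{res}
\frac{dz_a}{d\tau}=\frac{4i}{\pi}\,a\sum_{a+b=c+d}C_{abcd}\,\bar z_bz_cz_d ,
\end{equation}
where $C_{abcd}=C_{bacd}=C_{cdab}$ is real. For $a<c\le d<b$,
\begin{equation}\label{off}
C_{abcd}=\frac{a^2-1}{2\prod_{f=a,b,c,d}\sqrt{f^2-1}}\left[\frac{d^2-1}{c-a}+\frac{c^2-1}{d-a}-\frac{c^2-1}{c+d}+d+2c-a\right].
\end{equation}
There are a constant $w_0$ and numbers $t_a=\big(\frac a2-\frac38+o(1)\big)/(a^2-1)$ such that, for $a<b$,
\begin{equation}\label{diag}
C_{abab}=w_0-t_a-t_b+\frac1{b^2-1}\left[\frac{a+b}2+\frac{a(a^2-1)}{b^2-a^2}\right],\qquad C_{aaaa}=2w_0+O(1/a).
\end{equation}
\end{lemma}

\begin{proof}
For frequencies of either sign put $P=|a-b|/2$ and $Q=|a+b|/2$. These integers have opposite parity. Differentiation verifies that
\[
f_{ab}:=\int_0^x(p_ap_b+q_aq_b)=(Q^2-P^2-1)\frac{\sin2Px}{2P}+\frac{\cos2Qx-\cos2x\cos2Px}{\sin2x},
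\]
where the first term is $(a^2-1)x$ if $P=0$. With $F_{ab}=f_{ab}/\sqrt{(a^2-1)(b^2-1)}$ we have $\int_0^x|u|^2=\frac2\pi\sum z_a\bar z_bF_{ab}$. Time averaging of the quartic term in \eqref{ham} pairs only functions $f$ with equal $P$.

Suppose $P\ge1$. Multiplication by $\sin^22x$ acts on Fourier coefficients as $-\frac14$ times a second difference. This gives $f_{ab}=\sin2x\sum_{j\equiv Q\,(2)}\hat f_je^{2ijx}$ with
\[
\hat f_j=\frac{Q^2-P^2-1}{2P}\,\mathbf 1_{|j|<P}+\max(P,|j|)-\max(Q,|j|).
\]
A product $f\tilde f$ with equal $P$ is invariant under $x\mapsto\pi/2-x$. We may therefore replace $w$ by its symmetrization $2/\sin^22x$, and so $\frac1\pi\int wf\tilde f=\sum_j\hat f_j\hat{\tilde f}_j$.

Now let $a$ denote the smaller modulus of the two frequencies in $f$, and let $k=|P-|j||$, an odd number. If the two frequencies have equal signs, then $Q=P+a$. If they have opposite signs, then $Q=P-a$. The coefficients $\hat f_j$ are
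\[
\begin{array}{l|cc}
 & |j|<P & |j|>P\\ \hline
\text{equal signs} & (a^2-1)/2P & -(a-k)_+\\
\text{opposite signs} & (a^2-1)/2P-(a-k)_+ & 0
\end{array}
\]
There are $P$ indices with $|j|<P$, and for odd $a\le b$ the sums over positive odd $k$ are
\[
2\sum_k(a-k)_+=\frac{a^2-1}2,\qquad 2\sum_k(a-k)_+(b-k)_+=\frac{(a^2-1)(3b-a)}6 .
\]
The entries of the second row sum to zero. Functions from different rows are therefore orthogonal, which removes the $3\leftrightarrow1$ terms. For two functions from the same row, with smaller moduli $a\le b$,
\begin{equation}\label{ff}
\frac1\pi\int wf\tilde f=(a^2-1)\left[\frac{3b-a}6\pm\frac{b^2-1}{4P}\right],
\end{equation}
with the upper sign for the first row. The averaged quartic Hamiltonian is thus $-\frac2\pi\sum C_{abcd}\bar z_a\bar z_bz_cz_d$, where
\[
C_{abcd}=\frac1\pi\int w\,(F_{ac}F_{bd}+F_{ad}F_{bc}+F_{a,-b}F_{c,-d}).
\]
This proves \eqref{res}. Three applications of \eqref{ff}, with $2P=c-a$, $d-a$ and $c+d$, prove \eqref{off}.

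For $P=0$ write $F_{aa}=x-\psi_a$, where $(a^2-1)\psi_a=(\cos2x-\cos2ax)/\sin2x$. Define $w_0=\frac1\pi\int wx^2$ and $t_a=\frac1\pi\int wx\psi_a$. The same Fourier computation gives $\frac1\pi\int w\psi_a\psi_b=(3b-a)/(6(b^2-1))$ for $a\le b$. Together with \eqref{ff} this yields \eqref{diag}, once $t_a$ is known.

To find $t_a$, note that $W=xw/\sin2x-1/(2\sin^2x)$ is bounded. Fej\'er's integral $\int_0^{\pi/2}\sin^2ax/\sin^2x=\pi a/2$ gives
\[
(a^2-1)t_a=\frac{a-1}2+\frac1\pi\int W(\cos2x-\cos2ax).
\]
A primitive of $W\cos2x$ is $\frac{\sin x\cos x-x}{4\sin^2x}+x+\frac x2\cos2x-\frac14\sin2x$, so $\int W\cos2x=\pi/8$. The remaining integral tends to zero by the Riemann--Lebesgue lemma.
\end{proof}

Two consequences drive the argument. By \eqref{diag}, a background mode shifts the frequency of a high mode in proportion to
\begin{equation}\label{disp}
2aC_{\omega a\omega a}=2(w_0-t_\omega)a+\frac{\gamma+e_a}{a},\qquad \gamma=\omega+\frac34,\quad e_a\to0 .
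\end{equation}
The term $\gamma/a$ is a dispersion, which empty AdS lacks. In \eqref{off} each term in the bracket is $O(d^2/(c-a))$, so
\begin{equation}\label{bound}
|C_{abcd}|\lesssim\frac{a}{c\,(c-a)}\qquad(a<c\le d<b).
\end{equation}
For $a=\omega$, the factor $a/c$ shows that the background otherwise couples very weakly to high modes.

We now balance the dispersion against the self-interaction of a packet centered at $a_0$. Put
\[
h=\frac{2m}{a_0},\qquad \rho_n=\frac{a_n}{a_0}=1+nh,\qquad R=\frac{\gamma h^2}{a_0},\qquad \alpha^2=hR,\qquad s=\frac4\pi R\tau .
\]
The limit will be the Hartree equation on a circle with logarithmic kernel,
\begin{equation}\label{hartree}
-i\frac{dZ_n}{ds}=n^2Z_n+\sum_{n+n_2=n_3+n_4}K(n-n_3)\,\bar Z_{n_2}Z_{n_3}Z_{n_4},\qquad n\in\mathbb Z .
\end{equation}
Write $|Z|_k^2=\sum\br n^{2k}|Z_n|^2$, where $\br n^2=1+n^2$. Equation \eqref{hartree} is semilinear and conserves $|Z|_0$ and a positive energy. It is therefore globally well posed in each norm $|\cdot|_k$ with $k\ge1$.

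\begin{lemma}\label{env}
Fix $s_*,\eta>0$ and a compact set of data $Z(0)$ supported in $\mathcal S$. Let $J$ be large enough, and let $m$ be large enough in terms of $J$. Then for each of these data the resonant system has a solution, continuous in $X^2$ for $0\le s\le s_*$, whose only nonzero initial amplitudes are
\begin{equation}\label{data}
z_\omega=1,\qquad z_{a_n}=\alpha\rho_n^{1/2}Z_n(0).
\end{equation}
It satisfies $z_{a_n}=\alpha\rho_n^{1/2}e^{i(\xi_0+n\xi_1)}\tilde Z_n$ for $n>-J$, where $\xi_0(s),\xi_1(s)$ are real and $\sup_s|\tilde Z-Z|_2\le\eta$. Here $Z$ solves \eqref{hartree} and $\tilde Z$ is extended by zero.
\end{lemma}

\begin{proof}
Take $2m>\omega$. The positive frequencies congruent to $\omega$ modulo $2m$ are then the $a_n$ with $n\ge-J$, and they span an invariant subspace of \eqref{res}. Truncate \eqref{res} at any frequency above $2a_0$. The truncated system conserves $\sum|z_a|^2$, so its solutions are global. All estimates below are uniform in the cutoff.

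Let $C^\circ_{abcd}=C_{abcd}-w_0(\mathbf 1_{a=c}+\mathbf 1_{a=d})$. Define $\xi_0,\xi_1$, vanishing at $s=0$, by
\[
R\frac{d}{ds}(\xi_0+n\xi_1)=|z_\omega|^2\Big[2(w_0-t_\omega)a_n+\frac{\gamma}{a_0}(1-nh)\Big]+2w_0a_n\sum_{b>\omega}|z_b|^2 .
\]
This is possible because the right side is affine in $n$. Using \eqref{disp} and $\rho_n^{-1}=1-nh+n^2h^2/\rho_n$, we find
\begin{equation}\label{scaled}
-i\frac{d\tilde Z_n}{ds}=\frac{|z_\omega|^2}{\rho_n}\Big(n^2+\frac{e_{a_n}}{\gamma h^2}\Big)\tilde Z_n
+\sum_{n+n_2=n_3+n_4}\mathcal T_{nn_2n_3n_4}\bar{\tilde Z}_{n_2}\tilde Z_{n_3}\tilde Z_{n_4}+\frac{\partial\mathcal Q}{\partial\bar{\tilde Z}_n}.
\end{equation}
Here all indices exceed $-J$, and $\mathcal T=2m(\rho_{n_1}\rho_{n_2}\rho_{n_3}\rho_{n_4})^{1/2}C^\circ$. The real cubic form $\mathcal Q$ collects the quadruples containing $\omega$ exactly once. With $k_i=n_i+J\ge1$, its monomials are $\bar{\tilde Z}_{n_2}\tilde Z_{n_3}\tilde Z_{n_4}$ with $k_2=k_3+k_4$, and their conjugates. Their coefficients have modulus
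\[
\frac{2m}{\alpha}|z_\omega|(\rho_{n_2}\rho_{n_3}\rho_{n_4})^{1/2}|C_{\omega a_{n_2}a_{n_3}a_{n_4}}|\le C_J\,m^{-1/2}k_4k_3^{-3/2}\qquad(k_3\le k_4).
\]
This follows from \eqref{bound} and $m\alpha=h^2\sqrt{\gamma m/2}$. The constants $C_J$ do not depend on $m$.

By \eqref{diag} and \eqref{bound}, uniformly in $m$ and $J$,
\begin{equation}\label{T}
|\mathcal T|\lesssim\frac{\prod_i\br{n_i}^{1/2}}{\max(1,D)},\qquad D=\min(|n_1-n_3|,|n_1-n_4|).
\end{equation}
For fixed indices, \eqref{off} and \eqref{diag} give $\mathcal T\to\frac12[K(n_1-n_3)+K(n_1-n_4)]$ as $J\to\infty$.

Now differentiate $|\tilde Z|_3^2$. The first term in \eqref{scaled} contributes nothing. By the symmetries of $\mathcal T$, each quartic term acquires the factor
\[
\br{n_1}^6+\br{n_2}^6-\br{n_3}^6-\br{n_4}^6=O\big(D\max_i\br{n_i}^5\big).
\]
This cancels the denominator in \eqref{T}. The two largest $\br{n_i}$ are comparable, so Young's inequality bounds the sum by $C|\tilde Z|_3^2\big(\sum\br n^{1/2}|\tilde Z_n|\big)^2$. Each cubic term acquires the factor $\br{n_2}^6-\br{n_3}^6-\br{n_4}^6$, of modulus at most $C_Jk_3k_4^5$. Altogether,
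\begin{equation}\label{tame}
\frac{d}{ds}|\tilde Z|_3^2\le\big(C|\tilde Z|_2^2+C_Jm^{-1/2}|\tilde Z|_2\big)|\tilde Z|_3^2,\qquad
\Big|\frac{\partial\mathcal Q}{\partial\bar{\tilde Z}_n}\Big|\le C_Jm^{-1/2}|\tilde Z|_2^2 .
\end{equation}

Take $m$ so large that $C_Jm^{-1/2}\le1/J$ and $h^{-2}\sup_{a\ge2m}|e_a|\le1/J$. Consider any sequence with $J\to\infty$, with such $m$, arbitrary cutoffs, and convergent data. Let $Z$ solve \eqref{hartree} with the limiting data. Let $[0,s_J]\subset[0,s_*]$ be the largest interval on which $|\tilde Z|_2\le1+\sup|Z|_2$.

On this interval $|\tilde Z|_3$ is uniformly bounded by \eqref{tame}, and $|z_\omega|^2=1+O(\alpha^2)$ by conservation. Each component $\tilde Z_n$ is uniformly Lipschitz by \eqref{scaled}. Hence, along a subsequence, $s_J$ converges and $\tilde Z(\min(s,s_J))$ converges uniformly in $|\cdot|_2$. By \eqref{T} and dominated convergence, the limit solves \eqref{hartree} up to time $\lim s_J$, so it equals $Z$ there. The bound defining $s_J$ is therefore eventually strict, which forces $s_J=s_*$. Since the sequence was arbitrary, the estimate of the lemma holds uniformly in the data and the cutoff.

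Finally fix $J$ and $m$ and remove the cutoff. The $z$ are bounded in $X^3$, and their components and $\xi_0,\xi_1$ are uniformly Lipschitz. A subsequence converges uniformly in $X^2$ to the required solution.
\end{proof}

The dispersion in \eqref{hartree} detunes every nontrivial four-wave resonance. Six-wave resonances survive, and they produce the pendula.

\begin{lemma}\label{six}
For $(\Theta(0),y(0))\in\mathcal D$ choose phases $\phi_n$, linear in $\Theta(0)$, with $\sum r^j_n\phi_n=\Theta_j(0)$. Let $Z$ solve \eqref{hartree} with data supported in $\mathcal S$ and given by
\[
Z_n(0)=\Big(\mu^2c_n-\mu^3\sum_jr^j_ny_j(0)\Big)^{1/2}e^{i\phi_n}.
\]
Then, as $\mu\to0$, uniformly on $\mathcal D$ and for $0\le\sigma=\mu^3s\le\sigma_*$,
\[
\sum_nr^j_n\arg Z_n=\Theta_j(\sigma)+O(\mu),\qquad
|Z_n|^2=\mu^2c_n-\mu^3\sum_jr^j_ny_j(\sigma)+O(\mu^4)\quad(n\in\mathcal S).
\]
\end{lemma}

\begin{proof}
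Equation \eqref{hartree} is $dZ_n/ds=i\,\partial(\mathcal H_2+\mathcal H_4)/\partial\bar Z_n$, where
\[
\mathcal H_2=\sum n^2|Z_n|^2,\qquad \mathcal H_4=\tfrac12\sum_{n_1+n_2=n_3+n_4}K(n_1-n_3)\bar Z_{n_1}\bar Z_{n_2}Z_{n_3}Z_{n_4}.
\]
Use the bracket $\{F,F'\}=i\sum(\partial_{Z_n}F\,\partial_{\bar Z_n}F'-\partial_{\bar Z_n}F\,\partial_{Z_n}F')$. A monomial $M$ satisfies $\{M,\mathcal H_2\}=i\Delta_MM$ with an integer $\Delta_M$, so there are no small divisors. Momentum-conserving polynomials with bounded coefficients are closed under the bracket, and their vector fields are analytic on $\ell^1$ and in the norm $|\cdot|_2$. Two Birkhoff steps therefore give a canonical change of variables, equal to the identity up to $O(\|Z\|_{\ell^1}^3)$, after which the Hamiltonian is
\[
\mathcal H_2+\mathcal N_4+\mathcal N_6+\mathcal R_8,\qquad \mathcal N_4=\tfrac12\sum K(n-k)I_nI_k,\quad I_n=|Z_n|^2 .
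\]
Here $\mathcal N_6$ is resonant and the vector field of $\mathcal R_8$ is $O(\|Z\|_{\ell^1}^7)$.

The first generator is $\mathcal W=\sum M/(i\Delta_M)$, summed over the nonresonant terms $M$ of $\mathcal H_4$. It produces the sextic term $\{\mathcal N_4,\mathcal W\}+\frac12\{\mathcal H_4-\mathcal N_4,\mathcal W\}$. The first bracket has no resonant part. That of the second is $\sum_n\sum_{\Delta_M+\Delta_{M'}=0}\Delta_M^{-1}\partial_{\bar Z_n}M\,\partial_{Z_n}M'$. With $U(k,k';l)=K(k-l)+K(k'-l)$, this reads
\[
\mathcal N_6=-\frac18\sum\frac{U(k_1,k_2;l_1)\,U(l_2,l_3;k_3)}{(k_1-l_1)(k_2-l_1)}\,Z_{k_1}Z_{k_2}Z_{k_3}\bar Z_{l_1}\bar Z_{l_2}\bar Z_{l_3}.
\]
The sum is over ordered sextuples with $\sum k_i=\sum l_i$, $\sum k_i^2=\sum l_i^2$ and $l_1\ne k_1,k_2$.

Consider a resonant sextic monomial supported in $\mathcal S$. Let $r_n$ be the power of $Z_n$ minus that of $\bar Z_n$. Then $\sum|r_n|\le6$ and $\sum r_n=\sum nr_n=\sum n^2r_n=0$. If some $r_n+r_{-n}$ were nonzero, the last relation would make the first such number a multiple of $4$, and $\sum r_n=0$ would force $\sum|r_n|\ge8$. So $r_{-n}=-r_n$, with $\sum_{n>0}|r_n|\le3$ and $\sum_{n>0}nr_n=0$. The first nonzero $r_n$ with $n>0$ must be even, hence $\pm2$, and then $r_{2n}=\mp1$. Thus $r=0$ or $r=\pm r^j$.

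For $r^1$ the monomial is $Z_{-2}Z_1^2\bar Z_2\bar Z_{-1}^2$. The pairs $(k_3,l_1)=(-2,2)$, $(-2,-1)$, $(1,2)$, $(1,-1)$ occur $1,2,2,4$ times respectively, so its coefficient is
\[
-\frac18\Big(4+2\cdot\frac5{16}+2\cdot\frac5{16}-4\cdot\frac98\Big)=-\frac3{32}.
\]
Doubling all indices divides the coefficient by $16$. Writing $\vartheta_j=\sum r^j_n\arg Z_n$, we conclude that on $\mathcal S$
\[
\mathcal N_6=(\text{a cubic polynomial in }I)-\sum_j3\cdot16^{-j}\prod_nI_n^{|r^j_n|/2}\cos\vartheta_j .
\]

The terms $\mathcal H_2+\mathcal N_4$ leave every $|Z_n|$ unchanged. While $\|Z\|_{\ell^1}=O(\mu)$, the moduli therefore move at rate $O(\mu^5)$ in $\ell^1$. By continuity they move by $O(\mu^2)$ in total up to $s=\sigma_*\mu^{-3}$. In particular the modes outside $\mathcal S$ stay $O(\mu^2)$ in $\ell^1$. For $n\in\mathcal S$ it follows that
\[
\frac{dI_n}{ds}=-\mu^6\sum_jr^j_ng_j\sin\vartheta_j+O(\mu^7),\qquad
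\frac{d\arg Z_n}{ds}=n^2+\sum_{k\in\mathcal S}K(n-k)I_k+O(\mu^4).
\]
Put $I_n=\mu^2c_n-\mu^3\iota_n$. Both $n^2$ and $\sum_kK(n-k)c_k$ are even in $n$, whereas $r^j$ is odd. Hence
\[
\frac{d\iota_n}{d\sigma}=\sum_jr^j_ng_j\sin\vartheta_j+O(\mu),\qquad
\frac{d\vartheta_j}{d\sigma}=-\sum_{n,k}r^j_nK(n-k)\iota_k+O(\mu).
\]
Without the errors, these equations are solved by $\iota=\sum y_jr^j$ and $\vartheta=\Theta$. Gronwall's inequality gives the claim in the normal form variables. The change of variables alters $\iota$ by $O(\mu)$ and $\vartheta$ by $O(\mu^2)$, so the claim holds in the original variables too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
Choose the parameters in the following order. First fix $\mu$ so that the errors in Lemma \ref{six} are less than half of those allowed. Next apply Lemma \ref{env} with $s_*=\sigma_*\mu^{-3}$ and a tolerance much smaller than $\eta\mu^3$. This fixes $J,m,\alpha,R$ and the profiles $u_0$ in \eqref{data}, with $\alpha$ as small as we like. Put $\kappa=4R\mu^3/\pi$.

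Finally apply Lemma \ref{avg} with $\tau_*=\sigma_*/\kappa$ and a tolerance much smaller than $\alpha\eta\mu^3$. Its conclusion holds on an $X^1$ neighborhood of each profile. A finite cover of $\mathcal D$, together with continuous dependence for \eqref{pend}, gives a common $\eps_0$. The phases $-a_nt+\xi_0+n\xi_1$ are affine in $n$ and cancel from $\theta_j$. Since $v$ is bounded in $X^1$, we have $A=Be^\delta=1+O(\eps^2)$.
\end{proof}

It remains to find the horseshoe. We use two classical facts. By Melnikov's theorem, a simple zero of the first-order change of energy along a separatrix implies that the perturbed stable and unstable manifolds cross transversally in the energy level \cite{hm,gh}. By the inclination lemma, arcs crossing the stable manifold of a hyperbolic periodic orbit, with uniform size and angle, contain after any sufficiently long time a subarc that is $C^1$-close to a local strong unstable manifold \cite{gh,pdm}.

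\begin{proof}[Proof of Theorem \ref{chaos}]
For $N=2$, formula \eqref{pend} gives
\[
G_{11}=\frac{59}6,\qquad G_{12}=-\frac{97}{15},\qquad G_{22}=\frac{59}{12},
\]
which is a positive definite matrix. Put $\lambda=G_{12}/G_{11}=-194/295$ and $\Xi=\Theta_2-\lambda\Theta_1$, and choose $g_1=6/59$. With primes now denoting $d/d\sigma$,
\[
\Theta_1''=\sin\Theta_1+g_2G_{12}\sin(\Xi+\lambda\Theta_1),\qquad
\Xi''=g_2\frac{\det G}{G_{11}}\sin(\Xi+\lambda\Theta_1).
\]
Regard $\Theta_1$ as real and $\Xi$ as an angle. For $g_2=0$ and $\Omega>0$ there are hyperbolic periodic orbits $\Gamma_k=\{\Theta_1=2\pi k,\ \Theta_1'=0,\ \Xi'=\Omega\}$, all in one energy level. The separatrices $\Theta_\pm(\sigma)=\pm4\arctan e^\sigma$ join $\Gamma_0$ to $\Gamma_{\pm1}$.

For small $g_2$ we stay in this level and use $\Xi$ as time near the separatrices. The result is a periodic perturbation of a planar Hamiltonian system. The first-order change of $\frac12\Theta_1'^2+\cos\Theta_1$ along a separatrix is
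\[
g_2G_{12}\,\mathrm{Im}\big[e^{i\Xi_0}\mathcal J_\pm(\Omega)\big],\qquad
\mathcal J_\pm(\Omega)=\int_{-\infty}^\infty\Theta_\pm'\,e^{i(\Omega\sigma+\lambda\Theta_\pm)}d\sigma .
\]
Since $\lambda$ is not an integer, $\mathcal J_\pm(0)=(e^{\pm2\pi i\lambda}-1)/(i\lambda)\ne0$. By continuity we can fix $\Omega>0$ with $\mathcal J_\pm(\Omega)\ne0$. Both Melnikov functions then have simple zeros in $\Xi_0$.

Now fix a small $g_2>0$. The $\Gamma_k$ persist, and the unstable manifold of $\Gamma_0$ crosses the stable manifolds of $\Gamma_{\pm1}$ transversally. By the symmetry $\Theta_1\mapsto\Theta_1+2\pi$ of \eqref{pend}, the same holds for $\Gamma_k$ and $\Gamma_{k\pm1}$. Modulo this symmetry the connections are transverse homoclinic orbits, so \eqref{pend} has a Smale horseshoe.

To read off the symbols at equal time intervals, take local strong unstable manifolds of the points of $\Gamma_k$, short enough to lie in $|\Theta_1-2\pi k|<1/4$. Call an arc in the energy level \emph{$k$-admissible} if it lies within a fixed small $C^1$ distance of one of them. Each connecting orbit leaving $\Gamma_k$ meets every one of these local manifolds, because it approaches $\Gamma_k$ in the past with an asymptotic phase. By compactness of $\Gamma_k$, after a fixed time the image of every $k$-admissible arc crosses the local stable manifolds of both $\Gamma_{k\pm1}$, with uniform size and angle. The inclination lemma then gives a time $T_0$ such that the time-$T_0$ image of every $k$-admissible arc contains both a $(k+1)$-admissible and a $(k-1)$-admissible arc.

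Let $\mathcal D$ be a $0$-admissible arc, parametrized by $\zeta\in[0,1]$. Given a walk $S_k$, successive choices of subarcs yield a point of $\mathcal D$ with $|\Theta_1(kT_0)-2\pi S_k|<1/2$ for $0\le k\le\ell$. Apply Theorem \ref{limit} with $\sigma_*=\ell T_0$ and tolerance $\min(\eta,1/2)$, and set $T=T_0/\kappa$.
\end{proof}

The symbols have a simple meaning. The velocity $\Theta_1'=G_{11}y_1+G_{12}y_2$ is a weighted imbalance between the actions of the upper and lower sidebands. Each step of the walk records which way this imbalance leans, on average, during one time interval. The dependence on the data is exponentially sensitive: two of the $2^\ell$ values of $\zeta$ lie within $2^{1-\ell}$ of each other, yet their phases separate by more than $4\pi-2$ within $\ell$ steps.

This both supports and revises the picture of \cite{opt}. The coupled oscillators do behave chaotically. For our profiles, however, the overall amplitude is not a control parameter, since lowering $\eps$ only slows the clock. The mechanism is also a chaotic saddle rather than an attractor. Indeed, every normal mode truncation of \eqref{flow} is Hamiltonian and preserves volume, so it has no asymptotically stable compact set.

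Several questions remain open. The frequencies and the threshold $\eps_0$ in Theorem \ref{chaos} depend on $\ell$, and we have not constructed an invariant set on which the Einstein flow is chaotic for all time. The sidebands carry a small share of the energy, and the proof gives no practical value of $\eps_0$. It does not cover the Gaussian data of \cite{opt}, and it does not decide whether our solutions eventually collapse.

In the dual field theory, at leading order in the large-$N$ limit, these solutions describe states of very low energy density that have not thermalized during the interval considered. They suggest that chaotic evolution of expectation values and the formation of a horizon are separate phenomena. This is so even next to the single-mode states usually regarded as islands of stability.

In summary, one normal mode of AdS turns the spacetime into a dispersive medium for high frequencies. Wave packets in this medium obey a Hartree equation, and six sidebands suffice to make their motion chaotic, for as many steps as we prescribe, however weak the gravitational field.

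\end{document}
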